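\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Le}[T]{Lemma}
\newtheorem{Co}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{No}[T]{Notation}
\newtheorem{Rem}[T]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Overdamped limit of the hyperbolic $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the renormalized cubic wave equation on the three-dimensional torus with friction and space-time white noise, regularized on a lattice and started in equilibrium. As the inertia tends to zero, its solution approaches that of the parabolic equation, uniformly in the lattice spacing. For the semigroups we obtain an algebraic rate. Hence the dynamical $\Phi^4_3$ model is the overdamped limit of the hyperbolic one, whatever the relation between inertia and lattice spacing. The proof combines a forward-backward martingale decomposition, a normal form and smoothing by an auxiliary velocity. It needs no pathwise solution theory for the wave equation.
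\end{abstract}

\section{Introduction}

A Euclidean field can be kept in equilibrium by a Langevin equation with or without inertia. The version with inertia is called canonical stochastic quantization \cite{RSS}. For the $\Phi^4_3$ field on $\mathbb T^3$ it is the \emph{hyperbolic $\Phi^4_3$ model}, formally
\begin{equation}\label{formal}
\eps^2\partial_t^2u+\partial_tu=\Delta u-\lambda u^3+\infty\cdot u+\sqrt2\,\dot W .
\end{equation}
Here $\lambda>0$, $\dot W$ is space-time white noise and $\infty\cdot u$ stands for the renormalization. For $\eps=0$ one obtains the dynamical $\Phi^4_3$ model, solved in \cite{Hai}. The question whether \eqref{formal} converges to it as $\eps\to0$ is that of the \emph{overdamped limit}, or Smoluchowski--Kramers approximation.

We regularize on the lattice $\Lambda=(N^{-1}\mathbb Z/\mathbb Z)^3$, where $N\ge8$ is a power of two. Write $\int f=N^{-3}\sum_{x\in\Lambda}f(x)$ and equip $H=\mathbb R^\Lambda$ with $\jb{f,g}=\int fg$. Let $\Omega=1-\Delta$, with the lattice Laplacian, and let $\Gamma$ be the convolution kernel of $\Omega^{-1}$. For fixed $\lambda>0$ and $m\in\mathbb R$ the renormalized potential is
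\begin{equation}\label{U}
U(u)=\frac12\jb{u,\Omega u}+\frac\lambda4\int u^4+\frac12\Big(m-3\lambda\Gamma(0)+6\lambda^2\int\Gamma^3\Big)\int u^2 .
\end{equation}
With a standard Brownian motion $W$ in $H$, equation \eqref{formal} becomes
\begin{subequations}\label{hyp}
\begin{align}
du&=\frac1\eps v\,dt,\\
dv&=-\frac1\eps\nabla U(u)\,dt-\frac1{\eps^2}v\,dt+\frac{\sqrt2}\eps\,dW,\label{hypv}
\end{align}
\end{subequations}
and the overdamped equation is
\begin{equation}\label{par}
du=-\nabla U(u)\,dt+\sqrt2\,dW.
\end{equation}
We prove that \eqref{hyp} converges to \eqref{par} \emph{uniformly in $N$}. In particular, the regularization may be removed first.

Our starting point is the method of Grothaus and Nonnenmacher \cite{GN} for singular potentials in finite dimensions. They work in $L^2$ of the invariant measure and compare the two dynamics through functions of position plus velocity. Estimates uniform in $\eps$ come from the martingales of the process and of its time reversal. Their argument requires a square integrable force. For \eqref{U}, however, the variance of a single Fourier mode of $\nabla U$ grows like $\log N$, so that the test functions of \cite{GN} leave the domain of the generator as $N\to\infty$.

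We therefore use their two devices differently. The forward-backward decomposition, together with a normal form for the linear wave flow and an induction over scales, shows that the small scales of the force have small time averages. We then condition the solution of the resolvent equation on position plus an \emph{auxiliary} velocity, whose variance is much larger than $\eps^2$. This yields a function of the position which nearly solves the variational problem for the overdamped resolvent.

Section \ref{sec:gen} introduces the generators and the martingale estimates. Section \ref{sec:static} concerns the invariant measure. Time averages of the force are treated in Section \ref{sec:force} and semigroup convergence in Section \ref{sec:sg}. In Section \ref{sec:final} we add tightness and return to \eqref{formal}. The principal results are these:
\begin{itemize}
\item Up to an algebraically small error, uniformly in $N$ and $\eps$, the time integral of the force is that of an explicit truncation, see Proposition \ref{average}.
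\item Resolvents and semigroups converge at a rate $\eps^\delta$, uniformly in $N$, see Theorem \ref{resolvent} and Corollary \ref{semigroup}.
\item Stationary solutions of \eqref{hyp} and \eqref{par} with the same initial position and noise are close in $C([0,T],H^{-1/2-\kappa})$, uniformly in $N$. The continuum accumulation points of \eqref{hyp} solve \eqref{formal} and converge to the dynamical $\Phi^4_3$ model, see Theorem \ref{final}.
\end{itemize}

Let us compare this with earlier work. For wave equations that need no renormalization the overdamped limit goes back to \cite{CF}; see \cite{BL} for rates. Renormalized equations were treated in two dimensions in \cite{FHI,Zin,CLL}. To our knowledge there was no such result in three dimensions, where the invariant measure is singular with respect to the free field \cite{BG}. The wave equation with $\Phi^4_3$ initial data, without friction and noise, was solved in \cite{BDNY}; we do not use that theory. In contrast to the pathwise results in two dimensions, we need initial laws with a density with respect to the invariant measure, and we do not prove uniqueness of the continuum limit for fixed $\eps>0$.

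Several tools have their own history. The forward-backward decomposition originates in \cite{LZ} and was used to define singular drifts in \cite{GJ}. Normal forms for Klein--Gordon equations are due to \cite{Sha}. Conditioning on a noisy copy of the field is stochastic localization \cite{CE}, and the estimate that makes it available for $\Phi^4_3$ is that of \cite{BD}.

\section{Generators and martingale decompositions}\label{sec:gen}

\begin{No}
Throughout, $\eps\in(0,1]$. Constants $C$ may depend on $\lambda$, $m$ and on fixed exponents, but never on $N$, $\eps$, frequencies or scales. We write $|f|$, $|f|_q$, $|f|_{H^s}$ for the $L^2$, $L^q$ and Sobolev norms on $\Lambda$, and $\|\cdot\|_q$ for $L^q$ norms of random variables. The pairing $\jb{\cdot,\cdot}$ and gradients are extended complex linearly. Let $\mu$ be the probability measure proportional to $e^{-U}du$, and let $\nu$ be its product with the standard Gaussian measure on $H$. A smooth function is called \emph{tame} if it and all its derivatives grow at most polynomially.
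\end{No}

The generators of \eqref{hyp} and \eqref{par} are $L_\eps=\eps^{-2}S+\eps^{-1}A$ and $L_0=\Delta_u-\jb{\nabla U,\nabla_u}$, where
\[
S=\Delta_v-\jb{v,\nabla_v},\qquad A=\jb{v,\nabla_u}-\jb{\nabla U,\nabla_v}.
\]
For fixed $N$ the potential is a confining polynomial. Thus the closures from $C_c^\infty$ generate the transition semigroups $P^\eps_t$ on $L^2(\nu)$ and $P^0_t$ on $L^2(\mu)$, both measures are invariant, and $L_\eps^*=\eps^{-2}S-\eps^{-1}A$, see \cite[Sections 2--4]{GN}. By a cut-off argument, tame functions belong to the domains. We regard $L^2(\mu)$ as a subspace of $L^2(\nu)$.

Let $z(t)=(u(t),v(t))$ be the stationary solution of \eqref{hyp} and put $I_\tau(g)=\int_0^\tau g(z(s))\,ds$.

\begin{Le}\label{fb}
For tame $g$ and $q\in[2,\infty)$ we have
\begin{equation}\label{fb1}
\|I_\tau(Sg)\|_q\le C\eps\sqrt\tau\,\|\nabla_vg\|_q,\qquad
\|I_\tau(Ag)\|_q\le2\eps\|g\|_q+C\sqrt\tau\,\|\nabla_vg\|_q .
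\end{equation}
If $g$ depends only on $u$, then
\begin{equation}\label{fb2}
\|g(u(\tau))-g(u(0))\|_q\le C\sqrt\tau\,\|\nabla g\|_q ,
\end{equation}
and this also holds for the stationary solution of \eqref{par}.
\end{Le}
\begin{proof}
The process $z(\tau-\cdot)$ has generator $L_\eps^*$. By It\^o's formula,
\[
g(z(\tau))-g(z(0))-I_\tau(L_\eps g)\quad\text{and}\quad g(z(0))-g(z(\tau))-I_\tau(L_\eps^*g)
\]
are terminal values of a forward and a backward martingale. By the Burkholder--Davis--Gundy inequality their $L^q$ norms are at most $C\eps^{-1}\sqrt\tau\|\nabla_vg\|_q$. Their sum and difference give \eqref{fb1}. If $g=g(u)$, then $g(u(\tau))-g(u(0))=-\eps^{-1}I_\tau(S\jb{v,\nabla g})$, which gives \eqref{fb2}. For \eqref{par} take the difference of the two martingales and use $L_0^*=L_0$.
\end{proof}

\section{Estimates for the invariant measure}\label{sec:static}

\begin{No}
For $k\in(\mathbb Z/N\mathbb Z)^3$ let $|k|$ be the distance to $0$ in the maximum norm, $\jb k=1+|k|$, $e_k(x)=e^{2\pi ik\cdot x}$ and $\hat f(k)=\int fe_{-k}$. The eigenvalues of $\Omega$ are
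\[
\omega(k)=1+4N^2\sum_{j=1}^3\sin^2(\pi k^j/N)\asymp\jb k^2 .
\]
The letters $M,L,\ell$ denote powers of two. Fix an even smooth $\chi:\mathbb R^3\to[0,1]$ which equals $1$ on $[-1,1]^3$ and vanishes outside $[-2,2]^3$. Put $\chi_M=\chi(\cdot/M)$ for $M<N/4$ and $\chi_M=1$ for $M\ge N/4$. In both cases $\chi_M(k)=1$ for $|k|\le M$ and $\chi_M(k)=0$ for $|k|>2M$. Define $f_M$ by $\hat f_M=\chi_M\hat f$. The maps $f\mapsto f_M$ are uniformly bounded on every $L^q(\Lambda)$.

Wick products of polynomials in $(u,v)$ refer to the centered Gaussian measure with covariance $\Omega^{-1}\oplus1$. We write $\nabla U(u)=\Omega u+F$ and set
\begin{equation}\label{FM}
F_M=\lambda\wick{u_M^3}+c_Mu,\qquad c_M=m+6\lambda^2\int\Gamma_M^3 .
\end{equation}
Then $F_M=F$ for $M\ge N/4$.
\end{No}

Summation by parts gives $|\Gamma_M(x)-\Gamma_{M/2}(x)|\le CM(1+M|x|)^{-5}$, and hence $|\Gamma_M|_\infty\le CM$. Therefore the function $\gamma_M=6\lambda^2(\Gamma_M^3-\Gamma_{M/2}^3)$ satisfies
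\begin{equation}\label{sunset}
\hat\gamma_M(0)=c_M-c_{M/2}=O(1),\qquad|\hat\gamma_M(p)-\hat\gamma_M(0)|\le C\min(1,|p|/M).
\end{equation}

For $t>0$ and $y\in H$ let $\mu_t^y$ be the probability measure proportional to $e^{-|u-y|^2/2t}\mu(du)$. We use three known results.

\begin{T}\label{known}
\begin{enumerate}
\item[(i)] \textup{(\cite[Section 4]{GH})} On some probability space there are a stationary solution $Z(\cdot)$ of $dZ=-\Omega Z\,dt+\sqrt2\,dW$ and a random field $\zeta$ such that
\[
u=Z-Y+\zeta,\qquad Z=Z(0),\qquad Y=\lambda\int_{-\infty}^0e^{s\Omega}\wick{Z(s)^3}\,ds,
\]
has law $\mu$, and $\E|\zeta|^2_{H^{1-\kappa}}+\E|\zeta|^q\le C$ for every $\kappa>0$ and $q<\infty$.
\item[(ii)] \textup{(Gaussian domination, \cite{FSS})} If $\int h=0$, then $\int e^{\jb{u,h}}d\mu\le e^{\jb{h,(-\Delta)^{-1}h}/2}$.
\item[(iii)] \textup{(\cite{BD})} There are $t_0>0$, independent of $N$, and functions $\varrho_N\ge0$ with $\int_0^{t_0}\varrho_N\le C$, such that for all $t\le t_0$ and $y\in H$ the covariance operator of $\mu_t^y$ is bounded by $t+t^2\varrho_N(t)$.
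\end{enumerate}
\end{T}

Part (i) consists of the lattice bounds behind the tightness theorem of \cite{GH}, in our normalization. Part (iii) is the small scale estimate of \cite{BD}, valid for all $\lambda$ and $m$. There the inequality of \cite{DSS} bounds the covariance by the susceptibility at $y=0$, which is estimated by the skeleton inequalities of \cite{BFS}.

Using (ii) for $k\neq0$ and (i) for $k=0$ we obtain, for all $q<\infty$,
\begin{equation}\label{modes}
\|\hat u(k)\|_q\le C\jb k^{-1},\qquad\big\|\max_k\jb k^{1/2}|\hat u(k)|\big\|_q\le C,\qquad\|u_M(x)\|_q\le CM^{1/2}.
\end{equation}

We enlarge the space in (i) by a standard Gaussian $v\in H$ and a standard Brownian motion $(w_t)$ in $H$, independent of each other and of the rest. The variable $w_t$ is the auxiliary velocity. Put
\[
y_t=u+w_t .
\]
Given $(y_r)_{r\ge t}$, the law of $u$ is $\mu_t^{y_t}$. For bounded or tame $f$ let $f_t(y)=\int f\,d\mu_t^y$. Then
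\begin{equation}\label{loc}
\nabla f_t(y)=\frac1t\Cov_{\mu_t^y}(f,u),\qquad
\E\big[(f_s(y_s)-f_t(y_t))^2\,\big|\,y_t\big]=\int_s^t\E\big[|\nabla f_r(y_r)|^2\,\big|\,y_t\big]dr
\end{equation}
for $0<s\le t$. The first identity follows by differentiation. The second holds because, for decreasing $r$, the process $y_r$ is a diffusion with unit diffusion matrix and $f_r(y_r)$ is a martingale. The next lemma is the usual consequence, compare \cite{BD,CE}.

\begin{Le}\label{poincare}
For $t\le t_0$, $y\in H$ and tame $f$ we have $\Var_{\mu_t^y}(f)\le Ct\int|\nabla f|^2d\mu_t^y$.
\end{Le}
\begin{proof}
Let $V(s)=\E[(f(u)-f_s(y_s))^2\,|\,y_t=y]$. By \eqref{loc} and Theorem \ref{known}(iii) we have $V'\le(s^{-1}+\varrho_N)V$, so $V(t)/t\le CV(s)/s$. For fixed $N$ the Hessian of $U$ is bounded below. Hence the Bakry--\'Emery criterion gives $\limsup_{s\to0}V(s)/s\le\int|\nabla f|^2d\mu_t^y$.
\end{proof}

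We next estimate the polynomials of degree five produced by the normal form. For a random variable $X$ depending on a scale $L$ and further parameters, write $X\prec a$ if $\|X\|_q\le C_{q,\kappa}L^\kappa a$ for all $q<\infty$ and $\kappa>0$. This relation is stable under products, averages, and maxima over polynomially many indices. Put $\Theta_L=1+|\zeta_{2L}|_{H^1}$, so that $\|\Theta_L\|_2\le C_\kappa L^\kappa$.

\begin{Le}\label{static}
Let $L\ge64M$ and $|p|\le6M$.
\begin{enumerate}
\item[(i)] We have $\|\hat F_L(p)\|_{3/2}\le C_\kappa M^{3/2}L^\kappa$ for all $\kappa>0$.
\item[(ii)] Let $x_1,x_2\in\Lambda$. For $i=1,2$ let either $\xi_i=u_{2M}(\cdot+x_i)$ and $n_i=\Gamma_{2M}(x_i)$, or $\xi_i=M^{-1}v_{2M}(\cdot+x_i)$ and $n_i=0$. Then, for some $X\prec1$,
\[
\Big|\int\wick{u_L^3}\,\wick{\xi_1\xi_2}\,e_{-p}-6n_1n_2\hat u(p)\Big|\le X\big(M^{3/2}+M\Theta_L\big).
\]
\end{enumerate}
\end{Le}
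\begin{proof}
The spectral density of a Wick product of stationary Gaussian fields is bounded by a constant times the convolution of their spectral densities. We use this together with
\begin{equation}\label{sums}
\sum_l\jb l^{-2}\jb{k-l}^{-2}\le\frac C{\jb k},\qquad
\sum_{|l|\le2L}\jb l^{-2}\jb{k-l}^{-1}\le C\log L,\qquad
\sum_{|l|\le4M}\jb l^{-2}\le CM .
\end{equation}
Moreover, with $\omega_i=\omega(k_i)$,
\[
\E|\hat Y(k)|^2=\frac{6\lambda^2}{\omega(k)}\sum_{k_1+k_2+k_3=k}\frac1{\omega_1\omega_2\omega_3\,(\omega(k)+\omega_1+\omega_2+\omega_3)}\le C\jb k^{-4}.
\]
Put $r=u-Z=\zeta-Y$ and $Z^{(j)}=\wick{Z_L^j}$. Hypercontractivity, Bernstein's inequality and \eqref{modes} give, for $\ell\le4L$,
\begin{equation}\label{sizes}
|Z_\ell|_\infty+|u_\ell|_\infty\prec\ell^{1/2},\qquad|(Z^{(j)})_\ell|_\infty\prec\ell^{j/2}\quad(j=2,3),\qquad|r|+|Y_{2L}|_{H^{1/2}}\prec1 .
\end{equation}
Below, $X$ denotes varying random variables with $X\prec1$.

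\smallskip\noindent\textbf{1st part:} We expand
\[
\wick{u_L^3}=Z^{(3)}+3Z^{(2)}r_{64M}+\rho,\qquad\rho=3Z^{(2)}(r_L-r_{64M})+(2Z+u)_L\,r_L^2,
\]
and claim that
\begin{equation}\label{rho}
|\rho_{16M}|_1\le X(M^{1/2}+\Theta_L).
\end{equation}
The product $(2Z+u)_{64M}r_L^2$ has $L^1$ norm $\prec M^{1/2}$. Let $64M<\ell\le L$; there are $O(\log L)$ such scales. In the product with $(2Z+u)_\ell-(2Z+u)_{\ell/2}$ we may replace $r_L^2$ by $r_L^2-r_{\ell/16}^2$ without changing the frequencies up to $32M$. This difference has $L^1$ norm at most $X\ell^{-1/2}\Theta_L$, so the scale $\ell$ contributes at most $X\Theta_L$. Likewise, in $Z^{(2)}(\zeta_\ell-\zeta_{\ell/2})$ we may replace $Z^{(2)}$ by $(Z^{(2)})_{4\ell}$, which gives the same bound.

It remains to consider the Fourier coefficient of $Z^{(2)}(Y_L-Y_{64M})$ at a frequency $|l|\le32M$. By Wick's formula it has components in the Wiener chaoses of order $5$, $3$ and $1$. For the last two we use Minkowski's inequality in the time integral defining $\hat Y(k)$, which contributes $\omega(k)^{-1}$. The three second moments are then bounded by constants times
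\begin{gather*}
\sum_{|k|>64M}\jb k^{-4}\jb{l-k}^{-1}\le CM^{-2},\\
\sum_{|l-j|\le2L}\jb j^{-1}\jb{l-j}^{-2}\Big(\sum_{|k|>64M}\jb k^{-2}\jb{k-j}^{-2}\Big)^2\le CM^{-2}\log L,\\
\jb l^{-2}\Big(\sum_{|k|\le2L}\jb k^{-2}\jb{l-k}^{-1}\Big)^2\le C\jb l^{-2}\log^2L .
\end{gather*}
The sum over $|l|\le32M$ is at most $CM\log^2L$. Hypercontractivity completes the proof of \eqref{rho}. Assertion (i) follows from \eqref{rho}, \eqref{sizes} and $|c_L|\le C\log L$.

\smallskip\noindent\textbf{2nd part:} The function $\wick{\xi_1\xi_2}e_{-p}$ has frequencies at most $14M$ and supremum norm $\prec M$. By \eqref{rho}, the contribution of $\rho$ to (ii) is within the asserted bound.

Write $\xi_i=Z_i+r_i$, where $Z_i$ is the Gaussian part and $r_i$ is $r_{2M}(\cdot+x_i)$ or $0$. In both cases $Z_i$ has spectral density at most $C\jb k^{-2}1_{|k|\le4M}$, we have $\E Z_L(0)Z_i(0)=n_i=O(M)$, and $|Z_i|_\infty+|r_i|_\infty\prec M^{1/2}$. We multiply out
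\[
\big(Z^{(3)}+3Z^{(2)}r_{64M}\big)\big(\wick{Z_1Z_2}+Z_1r_2+r_1Z_2+r_1r_2\big)
\]
and sort the terms by the number of factors $r_{64M},r_1,r_2$.

If there are at least two, we replace $Z^{(j)}$ by $(Z^{(j)})_{256M}$, estimate two of these factors in $L^2$ and everything else in $L^\infty$. The result is $\prec M^{3/2}$.

If there is none, Wick's formula gives $6n_1n_2\hat Z(p)$ plus components of order $3$ and $5$. By \eqref{sums} their second moments are at most $CM^2\log L$.

The terms with exactly one factor give $6n_1n_2\hat r(p)$, which comes from the mean of $3Z^{(2)}\wick{Z_1Z_2}$, plus three sums bounded by $\sum_{|k|\le128M}|\hat\Xi(p-k)||\hat r(k)|$. Each $\Xi$ is the sum of a Wick product of degree four and of Wick products of degree two with coefficients $O(M)$. Thus $\E|\hat\Xi(l)|^2\le CM^2\jb l^{-1}\log L$ for $|l|\le134M$, by \eqref{sums}. Consequently
\[
\sum_{|k|\le128M}\jb k^{-1}|\hat\Xi(p-k)|^2\prec M^3,\qquad\sum_{|k|\le128M}\jb k^{-2}|\hat\Xi(p-k)|^2\prec M^2 .
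\]
By the Cauchy--Schwarz inequality, $Y$ contributes at most $XM^{3/2}$ and $\zeta$ at most $XM\Theta_L$. Since $\hat Z+\hat r=\hat u$, this proves (ii).
\end{proof}

\section{Time averages of the renormalized force}\label{sec:force}

Let $E_M=F_M-F_{M/2}$ for $M\ge2$. It vanishes for $M>N/4$. We write its Fourier coefficients as elements of the range of $A$, up to errors.

Fix $M$ and a frequency $p$. In the following, sums run over $k_1+k_2+k_3=p$. We abbreviate $\omega_i=\omega(k_i)$, $\hat u_i=\hat u(k_i)$, $\hat v_i=\hat v(k_i)$ and
\[
d=\prod_{i=1}^3\chi_M(k_i)-\prod_{i=1}^3\chi_{M/2}(k_i),\qquad\Sigma=\omega_1+\omega_2+\omega_3,\qquad D=\Sigma^2-2(\omega_1^2+\omega_2^2+\omega_3^2).
\]
On the support of $d$ we have $\Sigma\asymp M^2$. The zeros of $D$ are the three-wave resonances $\sqrt{\omega_1}\pm\sqrt{\omega_2}\pm\sqrt{\omega_3}=0$. With $\eta=M^{-1/2000}$ define
\[
\beta=\begin{cases}D/(D^2+\eta^2\Sigma^4),&M>1/\eps,\\0,&M\le1/\eps,\end{cases}\qquad\alpha_i=\beta(\Sigma-2\omega_i)+\frac{1-\beta D}\Sigma .
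\]
Then
\begin{equation}\label{algebra}
\omega_1\alpha_1+\omega_2\alpha_2+\omega_3\alpha_3=1,\qquad\alpha_1+\alpha_2-2\beta\omega_3=2\,\frac{1-\beta D}\Sigma .
\end{equation}
For an integer $K\ge7$, to be chosen later, we define functions of $(u,v)$, indexed by $(M,p)$:
\begin{gather*}
G=\lambda\sum d\,\big(3\alpha_1\wick{\hat v_1\hat u_2\hat u_3}+2\beta\wick{\hat v_1\hat v_2\hat v_3}\big),\qquad
T=6\lambda\sum d\,\frac{1-\beta D}\Sigma\wick{\hat v_1\hat v_2}\hat u_3,\\
b=\nabla_vG=3\lambda\sum d\,e_{-k_1}\big(\alpha_1\wick{\hat u_2\hat u_3}+2\beta\wick{\hat v_2\hat v_3}\big),\\
Q=\jb{F_{M^K},b}-(c_M-c_{M/2})\hat u(p),\qquad R=\jb{F-F_{M^K},b}.
\end{gather*}
All of them except $Q$ vanish for $|p|>6M$. For $M\le1/\eps$ the field $b$ does not depend on $v$.

The operator $A_0=\jb{v,\nabla_u}-\jb{\Omega u,\nabla_v}$ generates a linear flow which preserves the Gaussian reference measure, so it commutes with Wick ordering. Symmetrizing in $k_1,k_2,k_3$ and using \eqref{algebra}, we find
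\[
A_0G=-\lambda\sum d\,\wick{\hat u_1\hat u_2\hat u_3}+T.
\]
Since $AG=A_0G-\jb{F,b}$, this gives
\begin{equation}\label{nf}
\hat E_M(p)=-AG+T-Q-R .
\end{equation}

\begin{Le}\label{nfbounds}
There are random variables $X_M$ and $\Theta'_M$ with $\|X_M\|_q+\|\Theta'_M\|_2\le C_{q,K}M^{1/200}$ for all $q<\infty$, such that for all $p$
\[
|G|+|b|\le X_MM^{-1},\qquad|Q|\le X_M\big(M^{-1/2}+M^{-1}\Theta'_M\big).
\]
Moreover $\|\max_p|T|\|_2\le CM^{1/200}$. There is an absolute constant $\theta\in(0,\frac1{20}]$ such that $\|\max_p|T|\|_2\le CM^{-2\theta}$ if $M>1/\eps$.
\end{Le}
\begin{proof}
We may assume $M\le N/4$. Take $L=M^K$ and $\Theta_M'=\Theta_L$, and let $|p|\le6M$. As functions of $(k_2,k_3)$, the symbols $3\lambda d\alpha_1$ and $6\lambda M^2d\beta$ are smooth and periodic, and their derivatives of order $j$ are bounded by $C\eta^{-1-j}M^{-2-j}$. Seven summations by parts bound their kernels on $\Lambda^2$ by $C\eta^{-1}M^4(1+\eta M|x|)^{-7}$. So the kernels have $L^1$ norm at most $C\eta^{-7}M^{-2}$.

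Thus $b$ is an integral of the fields $\wick{\xi_1\xi_2}e_{-p}$ of Lemma \ref{static}(ii) against a measure of that total variation. In particular $|b|_\infty\prec\eta^{-7}M^{-1}$. As $G$ is an odd cubic polynomial in $v$, the Gaussian Poincar\'e inequality and hypercontractivity give $G\prec\eta^{-7}M^{-1}$. Also $c_L\jb{u,b}=c_L\jb{u_{2M},b}\prec\eta^{-7}M^{-1/2}$.

By Lemma \ref{static}(ii), the term $\lambda\jb{\wick{u_L^3},b}$ equals $\hat u(p)$ times
\[
18\lambda^2\sum\frac{d\,\alpha_1}{\omega_2\omega_3}=6\lambda^2\sum\frac d{\omega_1\omega_2\omega_3}=\hat\gamma_M(p),
\]
up to an error $X\eta^{-7}(M^{-1/2}+M^{-1}\Theta_L)$ with $X\prec1$. Here we symmetrized and used \eqref{algebra}; this is where the second counterterm in \eqref{U} is needed. The remaining part of $Q$ is $(\hat\gamma_M(p)-\hat\gamma_M(0))\hat u(p)$, and this is all of $Q$ if $|p|>6M$. By \eqref{sunset} and \eqref{modes} its maximum over all $p$ is $\prec M^{-1/2}$. Taking maxima over $|p|\le6M$ in the other terms proves the first assertion, since $7/2000<1/200$.

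Given $u$, the function $T$ lies in the second chaos of $v$. Hence \eqref{modes} gives
\begin{equation}\label{Tsum}
\|T\|_q^2\le CM^{-4}\sum d^2(1-\beta D)^2\jb{k_3}^{-2}\le C .
\end{equation}
Let $M>1/\eps$. Then $0\le1-\beta D\le\eta$ unless $|D|\le\sqrt\eta\,\Sigma^2$, and we have to count the exceptional pairs $(k_2,k_3)$.

As a function of $(a_2,a_3)=(k_2,k_3)/M\in\mathbb R^6$, the quantity $M^{-4}D$ is entire. Together with its derivatives it depends continuously on the parameters $(M/N,M^{-2},p/M)\in[0,1]^2\times[-6,6]^3$. It never vanishes identically. Indeed, for $M/N=0$ it is a polynomial whose leading part is a positive multiple of $|a_2\wedge a_3|^2$. For $M/N>0$ it is a trigonometric polynomial in which the mode $\exp(4\pi iMa_2^1/N)$ arises only from the term $-\omega_2^2$ in $D=2\sum_{i<j}\omega_i\omega_j-\sum_i\omega_i^2$.

So near each point and parameter, a directional derivative of some order is bounded away from zero. By the one-dimensional sublevel set estimate (see \cite{CCW}) and compactness, there are absolute constants $c,C>0$ such that the set $\{M^{-4}|D|\le s\}\cap[-3,3]^6$ has measure at most $Cs^c$. By Lipschitz continuity there are at most $CM^6(\sqrt\eta+M^{-1})^c$ exceptional pairs. H\"older's inequality with exponents $4$ and $4/3$ now improves \eqref{Tsum} to $C(\eta^2+\eta^{c/8})$. Taking $q$ large handles the maximum over $p$.
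\end{proof}

The remainder $R$ again contains the force, but only at scales above $M^K$. This allows a downward induction. Call a function $\Phi$ of $(u,v)$ \emph{admissible} if $|\Phi|\le1$ and $\|\Phi(z(s))-\Phi(z(0))\|_2\le\sqrt s$ for all $s>0$. From now on $K=\lceil100/\theta\rceil$.

\begin{Prop}\label{average}
There is $M_0$, independent of $N$ and $\eps$, such that for all $M\ge M_0$, all $p$, all $\tau\ge M^{-1/2}$ and all admissible $\Phi$,
\begin{equation}\label{av}
\|I_\tau(\Phi R)\|_1\le\tau M^{-10},\qquad\|I_\tau(\hat E_M(p))\|_1\le\tau M^{-\theta}.
\end{equation}
In particular $|\E[\Phi R]|\le M^{-10}$ and $\|I_\tau(\hat F(p)-\hat F_M(p))\|_1\le C\tau M^{-\theta}$.
\end{Prop}
\begin{proof}
For $M>N/4$ there is nothing to prove. Assume \eqref{av} for all scales larger than $M$. The constants below do not depend on $M_0$. We have
\[
\Phi R=\sum_{|k|\le2M}\ \sum_{L>M^K}B_k\hat E_L(k),\qquad B_k=\Phi\,\hat b(-k),\qquad\|\hat b(-k)\|_6\le C .
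\]
Fix $L>M^K$ and choose $\sigma\in[L^{-1/2},2L^{-1/2}]$ with $\tau/\sigma\in\mathbb N$.

We first show that $B_k$ hardly changes during a time $s\le\sigma$. Let $|l|\le2M$ and write $F=F_L+\sum_{\ell>L}E_\ell$. Apply the induction hypothesis to $E_\ell$ if $s\ge\ell^{-1/2}$, and Lemma \ref{static}(i) to all other terms. This gives
\[
\|I_s(\hat F(l))\|_1\le CM^{3/2}L^{-1/4}.
\]
If $M>1/\eps$, then by \eqref{hypv} the increment of $\hat v(l)$ over $[0,s]$ has $L^1$ norm at most $CM^3L^{-1/4}$. By \eqref{fb2} the same holds for $\hat u(l)$, for every $M$. Interpolation with $L^{12}$ bounds these increments by $CML^{-1/44}$ in $L^6$. The increment of $\Phi$ is at most $CL^{-1/12}$ in $L^6$.

Now $\hat b(-k)$ is a quadratic polynomial in these modes with $O(M^3)$ bounded coefficients, and it contains $v$ only if $M>1/\eps$. Hence
\[
\|B_k(z(s))-B_k(z(0))\|_3\le CM^4L^{-1/44},\qquad s\le\sigma .
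\]
We freeze $B_k$ at time $0$ and use $\|\cdot\|_{5/4}\le\|\cdot\|_1^{2/5}\|\cdot\|_{3/2}^{3/5}$. The induction hypothesis and Lemma \ref{static}(i) with $\kappa=\theta/5$ yield
\begin{align*}
\|I_\sigma(B_k\hat E_L(k))\|_1&\le\|B_k\|_5\|I_\sigma(\hat E_L(k))\|_{5/4}+C\sigma M^4L^{-1/44}\|\hat E_L(k)\|_{3/2}\\
&\le C\sigma M^6L^{-\theta/5}.
\end{align*}
By stationarity we may replace $\sigma$ by $\tau$. Summing over $k$ and $L$, we obtain
\[
\|I_\tau(\Phi R)\|_1\le C\tau M^{9-K\theta/5}\le C\tau M^{-11}.
\]

For the second bound we use \eqref{nf}. The term $R$ has just been estimated, with $\Phi=1$. Lemmas \ref{fb} and \ref{nfbounds} give
\[
\|I_\tau(AG)\|_1+\|I_\tau(Q)\|_1\le C\tau M^{-2/5}.
\]
If $M>1/\eps$, then $\|I_\tau(T)\|_1\le C\tau M^{-2\theta}$. Otherwise we use $ST=-2T$, and \eqref{fb1} gives $\|I_\tau(T)\|_1\le C\eps\sqrt\tau\|T\|_2\le C\tau M^{-1/2}$. For large $M_0$ the constants are absorbed and \eqref{av} follows.
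\end{proof}

\section{Velocity smoothing and semigroup convergence}\label{sec:sg}

Let $\mathcal D=L^\infty(\mu)\cap H^1(\mu)$, with norm $\|f\|_{\mathcal D}=\|f\|_\infty+\|\nabla f\|_2$. Fix a real $f$ with $\|f\|_{\mathcal D}\le1$ and put
\[
\phi=(1-L_\eps)^{-1}f,\qquad J=\eps^{-1}\nabla_v\phi .
\]
A bar denotes the average over $v$. The Markov property, the core $C_c^\infty$ and the Gaussian Poincar\'e inequality give
\begin{equation}\label{energy}
|\phi|\le1,\qquad\|\phi\|_2^2+\|J\|_2^2=\E[f\phi]\le1,\qquad\|\phi-\bar\phi\|_2\le\eps .
\end{equation}
For tame $g$ the resolvent equation reads
\begin{equation}\label{weak}
-\E[\phi\,Ag]=\E\jb{J,\nabla_vg}-\eps\,\E[(f-\phi)g].
\end{equation}
The function $\phi/2$ is admissible, since $\|\phi(z(s))-\phi(z(0))\|_2^2=2\E[\phi(\phi-P^\eps_s\phi)]\le4s$.

Nothing in \eqref{energy} controls $\nabla_u\phi$. We therefore consider
\[
\psi_t=\E[\phi\,|\,y_t]=\bar\phi_t(y_t),\qquad h_t=\nabla\bar\phi_t(y_t),\qquad a(t)=\|h_t\|_2 .
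\]
By \eqref{loc} and Lemma \ref{poincare}, for $s\le t\le t_0$,
\begin{equation}\label{ht}
|h_t|\le Ct^{-1/2},\qquad\|\psi_s-\psi_t\|_2^2=\int_s^ta(r)^2dr .
\end{equation}

\begin{Prop}\label{key}
There are constants $t_1\in(0,1)$ and $K_1\ge1$ such that for $\eps^{1/5}\le t\le t_1$ and $0<s\le t^{K_1}$,
\[
a(t)^2\le\|J\|_2\,a(t)+C(a(t)+1)\big(t^{1/10}+t^{-2/5}\|\psi_s-\psi_t\|_2\big).
\]
\end{Prop}
\begin{proof}
Write $h=h_t$, $a=a(t)$ and $\tilde h=(1+t\Omega)^{-1}h$. Then $\tilde h$ is a function of $y_t$ and $|\tilde h|\le|h|$. Since $\phi-\psi_t$ is centered given $y_t$, we obtain from \eqref{loc}
\begin{equation}\label{split}
a^2=\frac1t\E[(\phi-\psi_t)\jb{u,h}]=\E\big[(\phi-\psi_t)\jb{\nabla U-w_t/t,\tilde h}\big]-\E\big[(\phi-\psi_t)\jb{F,\tilde h}\big].
\end{equation}
Terms bounded by $C\eps^{1/2}t^{-2}$, or by $Ct^{1/2}$, will be called negligible. Note that $\eps^{1/2}t^{-2}\le t^{1/2}$.

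\smallskip\noindent\textbf{1st part:} Consider the first term on the right of \eqref{split}. We may drop $\psi_t$, because $\nabla U+(u-y)/t$ has mean zero under $\mu_t^y$. Let $\xi(u)=\E[\tilde h\,|\,u]$. Gaussian integration by parts and Bessel's inequality give $\|\xi\|_2\le a$ and $\|\nabla\xi\|_2\le t^{-1/2}a$, with the Hilbert--Schmidt norm. After averaging over $w_t$, the term equals
\[
\E\big[\phi(\jb{\nabla U,\xi}-\dv\xi)\big]=-\E\big[\phi\,A\jb{v,\xi}\big]+\E\big[(\phi-\bar\phi)(\jb{v,(\nabla\xi)v}-\dv\xi)\big].
\]
By \eqref{weak} and \eqref{energy} this is at most $\|J\|_2a+C\eps t^{-1/2}a$. The last summand is negligible.

\smallskip\noindent\textbf{2nd part:} We decompose the second term of \eqref{split}. Let $M_*$ be the power of two in $[t^{-7/8},2t^{-7/8})$, and take $t_1\le t_0$ so small that $M_*\ge M_0$. With $H_p=\int\tilde he_p$ we have
\begin{equation}\label{Hp}
\jb{F,\tilde h}=\jb{F_{M_*},\tilde h}+\sum_{M>M_*}\sum_pH_p\hat E_M(p),\qquad\sum_p|H_p|\le Ct^{-3/4}|h|\le Ct^{-5/4},
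\end{equation}
because $\sum_p(1+t\omega(p))^{-2}\le Ct^{-3/2}$.

Put $B_p=\E[H_p\,|\,u]$ and $B'_p=\E[\psi_tH_p\,|\,u]$. These are tame functions of $u$, with gradients $t^{-1}\E[H_pw_t\,|\,u]$ and $t^{-1}\E[\psi_tH_pw_t\,|\,u]$. They and their gradients are bounded by $Ct^{-1}$, and $\sum_p|\nabla B_p|\le Ct^{-7/4}$. When tested against a function of $(u,v)$, the factor $(\phi-\psi_t)H_p$ may be replaced by $\Phi_p=\phi B_p-B_p'$. We insert \eqref{nf} and treat its four terms, summed over $M>M_*$ and $p$.

\emph{The term $R$.} By \eqref{fb2}, the function $t\Phi_p/C$ is admissible. Only $|p|\le6M$ contributes, so Proposition \ref{average} bounds the total by $Ct^{-1}M_*^{-7}$. This is negligible.

\emph{The term $T$.} As $\bar T=0$, we have $\E[\Phi_pT]=\E[(\phi-\bar\phi)H_pT]$. By \eqref{Hp} and Lemma \ref{nfbounds} the total is at most $C\eps^{1-1/200}t^{-5/4}$, which is negligible.

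\emph{The term $Q$.} Replacing $\phi$ by $\bar\phi$ costs at most
\[
Ct^{-5/4}\|\phi-\bar\phi\|_3\sum_M\big\|\max_p|Q|\big\|_{3/2}\le C\eps^{2/3}t^{-5/4},
\]
which is negligible.

\emph{The term $AG$.} Apply \eqref{weak} to $g=B_pG$ and use the antisymmetry of $A$ for $B'_p$. Since $\overline{Gv}=\bar b$, we get
\begin{align*}
-\E[\Phi_pAG]&=\E[H_p\jb{J,b}]-\eps\E[(f-\phi)H_pG]+\E\big[G\jb{v,\phi\nabla B_p-\nabla B'_p}\big],\\
\E\big[G\jb{v,\phi\nabla B_p-\nabla B'_p}\big]&=t^{-1}\E\big[(\bar\phi-\psi_t)H_p\jb{w_t,\bar b}\big]+\E\big[(\phi-\bar\phi)G\jb{v,\nabla B_p}\big].
\end{align*}
The terms containing $\eps$ or $\phi-\bar\phi$ sum to at most $C\eps t^{-7/4}\sum_M\|\max_p|G|\|_4$, which is negligible.

Up to negligible terms we have shown that $\E[(\phi-\psi_t)\jb{F,\tilde h}]$ equals
\begin{equation}\label{reduced}
\sum_{M>M_*}\sum_p\E[H_p\jb{J,b}]+\E\Big[(\bar\phi-\psi_t)\Big(\jb{F_{M_*},\tilde h}+\sum_{M>M_*}g_M\Big)\Big],
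\end{equation}
where $g_M=\sum_pH_p\big(t^{-1}\jb{y_t-u,\bar b}-Q\big)$.

\smallskip\noindent\textbf{3rd part:} Given $u$, the variable $t^{-1/2}\jb{w_t,\bar b}$ is Gaussian with variance $|\bar b|^2$. So we can enlarge $X_M$, keeping $\|X_M\|_q\le CM^{1/150}$ for all $q$, such that
\begin{gather*}
|g_M|\le t^{-3/4}|h|X_M\big(t^{-1/2}M^{-1}+M^{-1/2}+M^{-1}\Theta_M'\big),\\
\sum_p|H_p\jb{J,b}|\le t^{-3/4}|h|X_MM^{-1}|J|,\qquad|\nabla_u\jb{F_M,\tilde h}|\le|h|X_MM .
\end{gather*}
The gradient is taken at fixed $y_t$, and its bound follows from $|u_M|_\infty\prec M^{1/2}$. The event $X_M>M^{1/100}$ has probability smaller than any power of $M$. Hence \eqref{ht} gives
\[
\big\||h|X_M\big\|_2\le CM^{1/100}(a+1),\qquad M\ge M_* .
\]
Thus the first sum in \eqref{reduced} is at most $C(a+1)t^{1/10}$. So is the contribution of the $g_M$ with $M>t^{-2}$.

Let $g=\jb{F_{M_*},\tilde h}+\sum_{M_*<M\le t^{-2}}g_M$, regarded as a function of $(u,v,y_t)$. Apart from a multiple of $\jb{u,\tilde h}$, it is a polynomial of degree at most five in the modes up to frequency $2t^{-2K}$ of $u$, $v$ and $y_t-u$. All coefficients are functions of $y_t$ bounded by a power of $1/t$. Therefore $\|\nabla_ug\|_2\le Ct^{-K_2}$ for some constant $K_2$. Put $K_1=2K_2+2$. Conditioning on $v$ and $(y_r)_{r\ge s}$ and applying Lemma \ref{poincare}, we find
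\[
|\E[(\bar\phi-\psi_s)g]|\le C\sqrt s\,t^{-K_2}\le Ct .
\]

It remains to test $g$ against $\Psi=\psi_s-\psi_t$. This variable satisfies $|\Psi|\le2$ and is centered given $y_t$. We use Lemma \ref{poincare} for the first summand of $g$ and the bound on $g_M$ for the others:
\[
|\E[\Psi g]|\le C(a+1)\Big(\big(t^{1/2}M_*^{1.01}+t^{-5/4}M_*^{-0.99}+t^{-3/4}M_*^{-0.49}\big)\|\Psi\|_2+t^{-3/4}M_*^{-0.98}\Big).
\]
As $M_*\asymp t^{-7/8}$, this is at most $C(a+1)(t^{-2/5}\|\Psi\|_2+t^{1/10})$.
\end{proof}

\begin{T}\label{resolvent}
There is $\delta>0$ such that for all $N$, $\eps$ and $f\in\mathcal D$,
\[
\big\|(1-L_\eps)^{-1}f-(1-L_0)^{-1}f\big\|_2\le C\eps^{5\delta}\|f\|_{\mathcal D}.
\]
\end{T}
\begin{proof}
We may assume that $\|f\|_{\mathcal D}\le1$ and that $\eps$ is small. Put $e=t^{1/10}+t^{-2/5}\|\psi_s-\psi_t\|_2$. Since $\|J\|_2\le1$, Proposition \ref{key} implies $a(t)\le C(1+e)$, and then
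\begin{equation}\label{ode}
a(t)^2\le\|J\|_2^2+C(e+e^2).
\end{equation}
With $\|\psi_s-\psi_t\|_2\le1$ this gives $a(t)^2\le Ct^{-4/5}$ on $[\eps^{1/5},t_1]$.

Now fix $s=\eps^{1/5}$ and $s'=s^{1/K_1}$, and let $V(t)=\int_s^ta^2=\|\psi_s-\psi_t\|_2^2$. Then $V(s')\le C(s')^{1/5}$. On $[s',t_1]$, inequality \eqref{ode} gives $V'\le C(1+t^{-4/5}V)$. By Gronwall's lemma $V(t)\le C(t+(s')^{1/5})$. We choose $t=(s')^{1/5}=\eps^{1/(25K_1)}$ and use \eqref{ode} once more:
\[
a(t)^2\le\|J\|_2^2+Ct^{1/10}.
\]

Define $\varphi(u)=\E[\bar\phi_t(u+w_t)\,|\,u]$. Then $\|\varphi\|_2\le\|\phi\|_2$ and $\|\nabla\varphi\|_2\le a(t)$. By Lemma \ref{poincare}, averaged over $y_t$ and extended to $H^1(\mu)$ by density,
\[
|\E[f(\varphi-\phi)]|=|\E[(f_t(y_t)-f)\phi]|\le C\sqrt t.
\]
Let $g=(1-L_0)^{-1}f$. Its variational characterization and \eqref{energy} give
\[
\E[fg]\ge2\E[f\varphi]-\|\varphi\|_2^2-\|\nabla\varphi\|_2^2\ge\E[f\phi]-Ct^{1/10}.
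\]
For test functions depending only on $u$, equation \eqref{weak} extends to $H^1(\mu)$, and it gives $\E[\phi g]+\E\jb{J,\nabla g}=\E[fg]$. Since also $\|g\|_2^2+\|\nabla g\|_2^2=\E[fg]$, we conclude that
\[
\|\phi-g\|_2^2+\|J-\nabla g\|_2^2=\E[f\phi]-\E[fg]\le Ct^{1/10}.\qedhere
\]
\end{proof}

\begin{Co}\label{semigroup}
For all $N$, $\eps$, $t\ge0$ and $f\in\mathcal D$ we have $\|P_t^\eps f-P_t^0f\|_2\le C(1+t)\eps^\delta\|f\|_{\mathcal D}$.
\end{Co}
\begin{proof}
Write $\mathcal R_\eps=(1-L_\eps)^{-1}$. The operators $P^0_t$ and $\alpha(\alpha-L_0)^{-1}$ are contractions on $\mathcal D$. The Trotter--Kato identity
\[
\mathcal R_\eps(P_t^\eps-P_t^0)\mathcal R_0g=\int_0^tP^\eps_{t-s}(\mathcal R_\eps-\mathcal R_0)P_s^0g\,ds
\]
and Theorem \ref{resolvent} give $\|(P^\eps_t-P^0_t)\mathcal R_0^2g\|_2\le C(2+t)\eps^{5\delta}\|g\|_{\mathcal D}$. For $\alpha\ge1$ take $g=(1-L_0)^2\alpha^2(\alpha-L_0)^{-2}f$. Then $\|g\|_{\mathcal D}\le4\alpha^2\|f\|_{\mathcal D}$, and $\|f-\mathcal R_0^2g\|_2\le\alpha^{-1/2}\|\nabla f\|_2$ by the spectral theorem. Choose $\alpha=\eps^{-2\delta}$.
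\end{proof}

\section{Overdamped limit of the hyperbolic $\Phi^4_3$ model}\label{sec:final}

Let $(u(0),v(0))$ have law $\nu$ and be independent of $W$. Denote by $u^{\eps,N}$ and $u^{0,N}$ the positions in \eqref{hyp} and \eqref{par} with these initial data and this noise. Fix $\kappa\in(0,1)$ and let $\mathcal X=H^{-1/2-\kappa}(\mathbb T^3)$. We regard lattice fields as step functions on $\mathbb T^3$. Their Sobolev norms of negative order are then bounded by a constant times the lattice norms.

\begin{Le}\label{tight}
The laws of $u^{\eps,N}$, for all $N$ and $\eps\in[0,1]$, are tight on $C([0,\infty),\mathcal X)$. For $T<\infty$, all moments of $\sup_{t\le T}|u^{\eps,N}(t)|_{\mathcal X}$ are uniformly bounded.
\end{Le}
\begin{proof}
By \eqref{fb2} and \eqref{modes}, the increment of $\hat u(k)$ over a time $\tau$ has $L^q$ norm at most
\[
C\min(\sqrt\tau,\jb k^{-1})\le C\tau^{\kappa/8}\jb k^{-1+\kappa/4}.
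\]
Hence the increment of $u$ in $H^{-1/2-\kappa/2}$ has $L^q$ norm at most $C\tau^{\kappa/8}$, for every $q$. By \eqref{modes} the initial value has bounded moments in that space. Kolmogorov's criterion and the compact embedding into $\mathcal X$ give both assertions.
\end{proof}

The limit process is provided by the parabolic theory. The following statement combines the convergence of the lattice dynamics \cite{HM,ZZ}, tightness of the lattice measures \cite{GH}, global existence \cite{MW} and uniqueness of the invariant measure \cite{HS}. It has not been used so far.

\begin{T}\label{parabolic}
As $N\to\infty$, the pair $(u^{0,N},W)$ converges in law to a pair $(u^0,W)$, where $W$ is a cylindrical Brownian motion on $L^2(\mathbb T^3)$ and $u^0$ is the stationary solution of the dynamical $\Phi^4_3$ model driven by $W$. In particular $u^0=\mathcal S(u^0(0),W)$ for a measurable solution map $\mathcal S$.
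\end{T}

For fields on $\mathbb T^3$ we define $\omega$ and $F_M$ as before, with the continuum Laplacian. We can now state the final result.

\begin{T}\label{final}
Let $\lambda>0$ and $m\in\mathbb R$.
\begin{enumerate}
\item[(i)] For $0\le t_1<\dots<t_n\le T$ and $f_1,\dots,f_n\in\mathcal D$, uniformly in $N$,
\[
\Big|\E\prod_{i=1}^nf_i(u^{\eps,N}(t_i))-\E\prod_{i=1}^nf_i(u^{0,N}(t_i))\Big|\le C(n+T)\,\eps^\delta\prod_{i=1}^n\|f_i\|_{\mathcal D}.
\]
\item[(ii)] For all $T,q<\infty$,
\[
\lim_{\eps\to0}\ \sup_N\ \E\sup_{t\le T}\big|u^{\eps,N}(t)-u^{0,N}(t)\big|_{\mathcal X}^q=0 .
\]
Hence $u^{\eps,N}\to u^0$ in law on $C([0,\infty),\mathcal X)$ whenever $\eps\to0$ and $N\to\infty$.
\item[(iii)] For fixed $\eps>0$, the pairs $(u^{\eps,N},W)$ have accumulation points $(u^\eps,W)$ in law as $N\to\infty$. Each of them is a stationary solution of \eqref{formal}, in the sense that for all $p\in\mathbb Z^3$
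\[
\big(\eps^2\partial_t^2+\partial_t+\omega(p)\big)\hat u^\eps(p)+\lim_{M\to\infty}\widehat{F_M(u^\eps)}(p)=\sqrt2\,\partial_t\hat W(p)
\]
as distributions in $t>0$, where the limit exists in $L^1$ after testing. For every choice of accumulation points, $u^\eps\to u^0$ in law as $\eps\to0$.
\end{enumerate}
\end{T}
\begin{proof}
(i) Express both expectations through the semigroups, and replace $P^\eps$ by $P^0$ one factor at a time, beginning with the innermost. The norm of $\mathcal D$ is submultiplicative and is contracted by $P^0_t$, so Corollary \ref{semigroup} applies at each step.

(ii) By \eqref{hyp}, position plus scaled velocity satisfies $d(u+\eps v)=-\nabla U(u)\,dt+\sqrt2\,dW$. For $t>0$ and $M\ge\max(M_0,t^{-2})$, Proposition \ref{average} therefore gives
\begin{equation}\label{noise}
\Big\|\big[\hat u(p)+\eps\hat v(p)\big]_0^t+\int_0^t\big(\omega(p)\hat u(p)+\hat F_M(p)\big)ds-\sqrt2\,\hat W(t,p)\Big\|_1\le CtM^{-\theta}.
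\end{equation}
This also holds for $u^{0,N}$, with $\eps=0$. Indeed, the left side equals $\|I_t(\hat F(p)-\hat F_M(p))\|_1$, and $u^{\eps,N}\to u^{0,N}$ in law for fixed $N$, by (i) and Lemma \ref{tight}.

Let $\eps_j\to0$ and $N_j\to\infty$. By Lemma \ref{tight}, a subsequence of $(u^{\eps_j,N_j},u^{0,N_j},W)$ converges in law to a triple $(u,u',W)$ with $u(0)=u'(0)$. By (i), applied to bounded smooth functions of finitely many modes, $u$ and $u'$ have the same law.

For fixed $M$ and $p$, the function $\hat F_M(p)$ is a polynomial in finitely many modes whose coefficients converge as $N\to\infty$. By Fatou's lemma, both $u$ and $u'$ satisfy \eqref{noise} with $\eps=0$ and with the same $W$. The errors are summable over $M$. Hence there is a measurable map $\mathcal W$ with $W=\mathcal W(u)=\mathcal W(u')$ almost surely.

By Theorem \ref{parabolic} we have $u'=\mathcal S(u'(0),\mathcal W(u'))$. Since the laws agree, also $u=\mathcal S(u(0),\mathcal W(u))$. Thus $u=u'$. If $N_j$ is constant, the same argument applies with the solution map of \eqref{par}. So the difference tends to zero in probability along every sequence with $\eps_j\to0$, and the moment bounds of Lemma \ref{tight} give the first assertion. The second follows from Theorem \ref{parabolic}.

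(iii) Accumulation points exist by Lemma \ref{tight}, and they are stationary. Integrate the expression in \eqref{noise} against the derivative of a test function on $(0,\infty)$ and use $\eps v=\eps^2\partial_tu$. Letting first $N\to\infty$ along the subsequence and then $M\to\infty$ gives the equation. The last assertion follows from (ii) by a diagonal argument.
\end{proof}

\begin{Rem}
Part (i) and the displayed limit in (ii) remain true if $(u(0),v(0))$ has a density with respect to $\nu$ that is bounded in $L^2(\nu)$ uniformly in $N$ and $\eps$. This follows from the Cauchy--Schwarz inequality, applied to the semigroup estimate in (i) and to the expectation in (ii). We have made no attempt to optimize $\delta$.
\end{Rem}

\end{document}
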